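\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tC}{\widetilde{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\inte}{int}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theo}[lemma]{THEOREM}
\newtheorem{prop}[lemma]{PROPOSITION}
\newtheorem{problem}[lemma]{PROBLEM}

\title[The weighted dual Minkowski problem: a short proof]
{A Short Solution of the Weighted Dual Minkowski Problem Under Group Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of B\"or\"oczky, Mui and Zhang on
weighted $q$th dual curvature measures of convex bodies invariant under a
closed subgroup of $O(n)$ with no non-zero fixed point. We obtain
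(i) the characterization of these measures for $0<q\leq 1$,
(ii) their characterization for $1<q<n$ and a convex parameter body, and
(iii) the sufficient condition for every $q>1$.
Existence follows for all $q>0$ at once from two layer-cake estimates whose
main terms cancel. As a supplement, (iv) we extend the Henk-Pollehn
concentration bound from polar $L_{q-n}$ zonoids to all origin-symmetric
convex parameter bodies.
\end{abstract}

\maketitle

\section{Introduction}

Minkowski's classical problem is to recognize the surface area measures of
convex bodies among the measures on the unit sphere. Since the surface area
measure is the first variation of volume, the problem can be solved by
minimizing a suitable functional. In Lutwak's dual Brunn-Minkowski theory
\cite{Lut75}, the dual intrinsic volumes take the place of volume. Their first
variations are the dual curvature measures, discovered by
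Huang-Lutwak-Yang-Zhang \cite{HLYZ16} and equipped with a weight by
Lutwak-Yang-Zhang \cite{LYZ18}.

To define them, let $\mathcal{K}^n_o$ be the family of convex bodies in $\R^n$
having the origin $o$ as an interior point. Let $\mathcal{S}^n_o$ be the family
of star shaped sets $Q$ whose radial function
$\varrho_Q(v)=\sup\{r\geq 0:\,rv\in Q\}$ is measurable on $S^{n-1}$ and lies
between two positive constants. If $K\in\mathcal{K}^n_o$, then for almost every
$v\in S^{n-1}$, the boundary point $\varrho_K(v)v$ has exactly one outer unit
normal $\alpha_K(v)$ (see \cite[Theorem~2.2.5]{Sch14} and \cite{HLYZ16}). For
$Q\in\mathcal{S}^n_o$ and a Borel set $\eta\subset S^{n-1}$, put
\begin{equation}
\label{def-C}
\tC_q(K,Q;\eta)=\frac1n\int_{\alpha_K^{-1}(\eta)}
\varrho_K^q\,\varrho_Q^{n-q}\,d\HH^{n-1}.
\end{equation}
This is the weighted $q$th dual curvature measure. Its total mass
$\tV_q(K,Q)$ is the weighted $q$th dual intrinsic volume.

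\begin{problem}[Weighted dual Minkowski problem]
Given $q\in\R$ and $Q\in\mathcal{S}^n_o$, which finite Borel measures on
$S^{n-1}$ are of the form $\tC_q(K,Q;\cdot)$ with $K\in\mathcal{K}^n_o$?
\end{problem}

When $Q$ is the Euclidean unit ball $B^n$, the known answers include the
following.
\begin{itemize}
\item The case $q=0$ is due to Aleksandrov \cite{Ale42}, and the case $q<0$ to
Zhao \cite{Zha17}.
\item For even measures and $0<q\leq 1$, the problem was solved in
\cite{HLYZ16}.
\item For even measures and $1<q<n$, the answer is a bound on the mass of
subspaces. B\"or\"oczky-Henk-Pollehn \cite{BHP18} proved its necessity. Its
sufficiency is due to Zhao \cite{Zha18} for integer $q$, and to
B\"or\"oczky-Lutwak-Yang-Zhang-Zhao \cite{BLYZZ19} in general.
\item For even measures and $q=n$, the problem was solved by
B\"or\"oczky-Lutwak-Yang-Zhang \cite{BLYZ13}.
\item For $q\geq n+1$, Henk-Pollehn \cite{HeP18} found the sharp bound on the
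mass of subspaces for origin-symmetric bodies; see also Eller-Henk
\cite{ElH23}.
\end{itemize}

Shan \cite{Sha26} replaced origin-symmetry by invariance under a group, for
$Q=B^n$ and $0<q\leq n$. B\"or\"oczky-Mui-Zhang \cite{BMZ26} treated the
weighted problem, and our purpose is to give a simpler proof of their results.
In the next three theorems, which are Theorems 1.2, 1.4 and 1.6 of
\cite{BMZ26}, we assume that
\begin{itemize}
\item $n\geq 2$, and $G\subset O(n)$ is a closed subgroup whose only fixed
point is $o$;
\item $Q\in\mathcal{S}^n_o$ is $G$-invariant;
\item $\mu$ is a non-zero, finite, $G$-invariant Borel measure on $S^{n-1}$.
\end{itemize}
A \emph{solution} is a $G$-invariant convex body $K$ with
$\tC_q(K,Q;\cdot)=\mu$. A linear subspace $L$ is \emph{proper} if
$0<\dim L<n$.

\begin{theo}
\label{small-q}
If $0<q\leq 1$, then a solution exists exactly when no great subsphere
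carries all of $\mu$.
\end{theo}

\begin{theo}
\label{middle-q}
If $1<q<n$ and $Q\in\mathcal{K}^n_o$, then a solution exists exactly when no
great subsphere carries all of $\mu$, and every proper $G$-invariant subspace
$L$ satisfies
\begin{equation}
\label{mass}
\frac{\mu(L\cap S^{n-1})}{\mu(S^{n-1})}<\frac{\dim L}{q}.
\end{equation}
\end{theo}

\begin{theo}
\label{all-q}
The two conditions on $\mu$ in Theorem~\ref{middle-q} guarantee a solution for
every $q>1$, whether or not $Q$ is convex.
\end{theo}

\noindent{\bf Remark.}
The choice $G=\{\pm{\rm Id}\}$ gives the corresponding statements for even
measures and origin-symmetric bodies.
\medskip

As in \cite{HLYZ16}, the solution is a minimizer of
$\int\log h_K\,d\mu-\frac1q\log\tV_q(K,Q)$, where $\mu$ has mass one. The
difficulty is to show that this functional is large on elongated bodies. In
\cite{Zha18,BLYZZ19}, the first term is estimated by the spherical partitions
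of \cite{BLYZ13}, and the second by barrier bodies chosen according to $q$.
Shan \cite{Sha26} develops estimates adapted to blocks of invariant subspaces.
The proof in \cite{BMZ26} combines partitions along irreducible subspaces with
Haodi Chen's estimate for boxes \cite{Che18}, itself proved by induction on the
dimension, and then distinguishes four cases.

We use instead a single quantity. Scale the John ellipsoid of $K$ so that its
half axes range from $1$ to $R$, let $L_t$ be the span of the half axes of
length at most $t$, and set
$$
J=\int_1^R\Big(1-\frac{\dim L_t}{q}\Big)_+\frac{dt}{t}.
$$
Writing each term of the functional as an integral of a distribution function
gives, in a few lines,
\begin{align*}
\int_{S^{n-1}}\log h_K\,d\mu&\geq J+\delta\log R-O(1),\\
\frac1q\log\tV_q(K,Q)&\leq J+\frac1q\log(1+q\log R)+O(1),
\end{align*}
with $\delta>0$ independent of $K$. The integral $J$ cancels and never has to
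be evaluated. This removes the cases, the partitions, the decomposition into
irreducible subspaces, and the need for barrier bodies or Chen's estimate.

The other ingredients are known, and we include their proofs. The comparison
with an ellipsoid and the control of $\mu$ near subspaces go back to
\cite{BLYZ13}; our first estimate is a continuous counterpart of the summation
by parts in \cite{BLYZZ19}. For necessity, we use the slicing formulas of
\cite{BHP18}, as do \cite{Sha26,BMZ26}. The slices are compared by the idea
behind Anderson's inequality \cite{And55} and Mudholkar's version of it for
groups \cite{Mud66}. Applying Brunn's theorem directly to the bodies $K\cap sQ$
saves the Minkowski combinations of rotated slices used in
\cite{Sha26,BMZ26}.

The same slicing also yields a stronger form of the remaining theorem of
\cite{BMZ26}. It is not needed for the three theorems above.

\begin{theo}
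\label{large-q}
If $n\geq2$, $q\geq n+1$, and $K,Q\in\mathcal{K}^n_o$ are origin-symmetric,
then every proper subspace $L$ satisfies
$$
\frac{\tC_q(K,Q;L\cap S^{n-1})}{\tC_q(K,Q;S^{n-1})}<\frac{q-n+\dim L}{q}.
$$
\end{theo}

\noindent{\bf Remark.}
This is due to Henk-Pollehn \cite{HeP18} for $Q=B^n$, and it is
\cite[Theorem~1.8]{BMZ26} when $Q$ is a polar $L_{q-n}$ zonoid. The symmetry of
$K$ is used in the proof of the latter theorem, although its statement omits
it. It cannot be dropped: translate a simplex so that one vertex tends to $o$,
and let $L$ be the line normal to the opposite facet. Then the ratio above
tends to $1$ by \eqref{cone} below.

\section{Preliminaries}

Our reference for convex geometry is Schneider \cite{Sch14}. We write $\HH^k$
for $k$-dimensional Hausdorff measure, $X|L$ for the orthogonal projection of
$X$ to a subspace $L$, and $a_+=\max\{a,0\}$. The support function of a convex
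body $K$ is $h_K(u)=\max_{x\in K}\langle x,u\rangle$. For
$Q\in\mathcal{S}^n_o$, $v\in S^{n-1}$ and $r\geq0$, let
$\|rv\|_Q=r/\varrho_Q(v)$. Besides the Blaschke selection theorem, we use two
classical results.
\begin{itemize}
\item \emph{John's theorem.} A convex body $K\subset\R^n$ contains a unique
ellipsoid $E$ of maximal volume. If $E$ is centered at $o$, then $K\subset nE$.
\item \emph{Brunn's theorem.} If $M\subset\R^n$ is a convex body and $L$ is a
proper subspace of dimension $k$, then
$y\mapsto\HH^{n-k}(M\cap(y+L^\bot))^{1/(n-k)}$ is concave on $M|L$.
\end{itemize}

From now on, $G$ is as in the Introduction, and $dg$ is its Haar probability
measure. The average $\int_G gx\,dg$ lies in the convex hull of the orbit of
$x$. It is fixed by $G$, so it equals $o$. Consequently,
\begin{equation}
\label{origin}
\mbox{every non-empty $G$-invariant convex set contains $o$.}
\end{equation}
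In particular, a $G$-invariant convex body $K$ has $o$ in its interior. By
uniqueness, its John ellipsoid $E$ is $G$-invariant, and hence centered at $o$.
Write $E=AB^n$ with $A$ symmetric and positive definite. As $A$ is determined
by $E$, we have $gAg^{-1}=A$ for $g\in G$. Thus the eigenspaces of $A$ are
$G$-invariant.

\section{The dual curvature measure and the variational formula}

Let $q>0$, $K\in\mathcal{K}^n_o$ and $Q\in\mathcal{S}^n_o$. By \eqref{def-C},
the measure $\tC_q(K,Q;\cdot)$ is homogeneous of degree $q$ in $K$, and it is
$G$-invariant if $K$ and $Q$ are. Let $\Xi(\eta)$ be the union of the segments
$[o,x]$ over all $x\in\partial K$ having an outer unit normal in $\eta$. In
polar coordinates, \eqref{def-C} reads
\begin{equation}
\label{cone}
\tC_q(K,Q;\eta)=\frac qn\int_{\Xi(\eta)}\|x\|_Q^{q-n}\,dx.
\end{equation}

Let $L$ be a proper subspace, and let $\partial(K|L)$ denote the boundary of
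$K|L$ relative to $L$. Since $h_K=h_{K|L}$ on $L$,
\begin{equation}
\label{normal}
\mbox{$x\in K$ has an outer unit normal in $L$}
\iff x|L\in\partial(K|L).
\end{equation}
This condition fails for $x=\varrho_K(v)v$ whenever $v$ is close to
$L^\bot\cap S^{n-1}$. Therefore
\begin{equation}
\label{spread}
\mbox{no great subsphere carries all of $\tC_q(K,Q;\cdot)$.}
\end{equation}

The next formula is from \cite{HLYZ16,LYZ18}. We prove it by the usual envelope
argument (cf.\ Danskin \cite{Dan66}), which needs no continuity of $\varrho_Q$.

\begin{lemma}
\label{variation}
For a continuous $\varphi:S^{n-1}\to\R$ and $t\in\R$, let
$$
K_t=\{x\in\R^n:\,\langle x,u\rangle\leq h_K(u)e^{t\varphi(u)}
\ \ \forall u\in S^{n-1}\}.
$$
Then
$$
\frac{d}{dt}\Big|_{t=0}\tV_q(K_t,Q)
=q\int_{S^{n-1}}\varphi\,d\tC_q(K,Q;\cdot).
$$
\end{lemma}

\begin{proof}
Fix $v$ for which $\alpha_K(v)$ is defined, and let $u_t$ attain the maximum in
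$$
\frac1{\varrho_{K_t}(v)}
=\max_{u\in S^{n-1}}e^{-t\varphi(u)}\frac{\langle u,v\rangle}{h_K(u)}.
$$
For $t=0$ the only maximizer is $u_0=\alpha_K(v)$, so $u_t\to u_0$ as $t\to0$
by compactness. Inserting $u_t$ in the maximum for $0$, and $u_0$ in the
maximum for $t$, we get
$$
t\varphi(u_t)\leq\log\varrho_{K_t}(v)-\log\varrho_K(v)\leq t\varphi(u_0).
$$
Hence $\varrho_{K_t}(v)^q$ has derivative
$q\varphi(\alpha_K(v))\varrho_K(v)^q$ at $t=0$, with difference quotients
bounded uniformly in $v$ and $0<|t|\leq1$. Now apply dominated convergence.
\end{proof}

\section{An upper bound for the dual intrinsic volume of an ellipsoid}

Let $q>0$. Let $E$ be an ellipsoid centered at $o$, with orthonormal principal
directions $e_1,\ldots,e_n$ and half axes $1=a_1\leq\ldots\leq a_n=R$. Define
\begin{equation}
\label{def-J}
L_t=\lin\{e_i:\,a_i\leq t\},\qquad
J=\int_1^R\Big(1-\frac{\dim L_t}{q}\Big)_+\frac{dt}{t}.
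\end{equation}

\begin{prop}
\label{upper}
We have $\tV_q(E,B^n)\leq 2^ne^{qJ}(1+q\log R)$.
\end{prop}

\begin{proof}
For $r>0$, let $m(r)=\frac1n\HH^{n-1}(\{v\in S^{n-1}:\,\varrho_E(v)\geq r\})$.
The sector of $rB^n$ spanned by these directions has volume $r^nm(r)$. It lies
in $E\cap rB^n$, and hence in a box with half sides $\min\{r,a_i\}$. Thus
$$
m(r)\leq 2^n\prod_{i=1}^n\min\Big\{1,\frac{a_i}{r}\Big\}.
$$
For $1\leq r\leq R$, we have
$\sum_i(\log\frac r{a_i})_+=\int_1^r\dim L_t\,\frac{dt}t$, and so
$$
r^qm(r)\leq 2^n\exp\int_1^r(q-\dim L_t)\,\frac{dt}{t}\leq 2^ne^{qJ}.
$$
Using $m(r)\leq 2^n$ for $r<1$, and $m(r)=0$ for $r>R$, we conclude that
$$
\tV_q(E,B^n)=q\int_0^R r^qm(r)\,\frac{dr}{r}
\leq 2^n\big(1+qe^{qJ}\log R\big).
$$
The claim follows because $J\geq0$.
\end{proof}

\section{Proofs of Theorem~\ref{small-q} and Theorem~\ref{all-q}}

By homogeneity, it is enough to consider probability measures. All the
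existence statements are then contained in the following one.

\begin{theo}
\label{existence}
Let $q>0$, let $Q\in\mathcal{S}^n_o$ be $G$-invariant, and let $\mu$ be a
$G$-invariant Borel probability measure on $S^{n-1}$ such that
\begin{equation}
\label{mass-min}
\mu(L\cap S^{n-1})<\min\Big\{1,\frac{\dim L}{q}\Big\}
\end{equation}
for every proper $G$-invariant subspace $L$. Then $\mu=\tC_q(K,Q;\cdot)$ for
some $G$-invariant convex body $K$.
\end{theo}

We fix such $q$, $Q$ and $\mu$, and first make \eqref{mass-min} uniform.

\begin{lemma}
\label{uniform}
There is $\delta\in(0,1)$ such that every proper $G$-invariant subspace $L$
satisfies
$$
\mu(\{u:\,\dist(u,L)\geq\delta\})\geq\Big(1-\frac{\dim L}{q}\Big)_++\delta.
$$
\end{lemma}

\begin{proof}
Otherwise, for each $j\geq2$, the inequality fails with $\delta=1/j$ for some
proper invariant subspace $N_j$. Along a subsequence, the $N_j$ have a common
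dimension $k$ and converge to a subspace $L$, which is again invariant. If
$u\notin L$, then $\dist(u,N_j)\geq1/j$ for large $j$. Fatou's lemma gives
$\mu(S^{n-1}\setminus L)\leq(1-\frac kq)_+$, contradicting \eqref{mass-min}.
\end{proof}

For $K\in\mathcal{K}^n_o$, consider the dilation invariant functional
$$
\EE(K)=\int_{S^{n-1}}\log h_K\,d\mu-\frac1q\log\tV_q(K,Q).
$$

\begin{prop}
\label{coercive}
There is a constant $c$ with the following property. If $K$ is a $G$-invariant
convex body whose John ellipsoid $E$ has shortest half axis $1$ and longest
half axis $R$, then
$$
\EE(K)\geq\delta\log R-\frac1q\log(1+q\log R)-c.
$$
\end{prop}

\begin{proof}
We use the notation \eqref{def-J}. For $1\leq t<R$, the subspace $L_t$ is
proper. It is a sum of eigenspaces of the matrix defining $E$, so it is
$G$-invariant. For $u\in S^{n-1}$, we have $h_K(u)\geq1$ and
$$
h_K(u)\geq h_E(u)=\Big(\sum_{i=1}^na_i^2\langle u,e_i\rangle^2\Big)^{1/2}
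\geq t\dist(u,L_t).
$$
Hence Lemma~\ref{uniform} yields
\begin{align*}
\int_{S^{n-1}}\log\frac{h_K}{\delta}\,d\mu
&=\int_1^\infty\mu(\{h_K\geq\delta t\})\,\frac{dt}{t}\\
&\geq\int_1^R\mu(\{u:\,\dist(u,L_t)\geq\delta\})\,\frac{dt}{t}
\geq J+\delta\log R.
\end{align*}
On the other hand, let $\theta=\sup\varrho_Q^{n-q}$. Since $K\subset nE$, we
have $\tV_q(K,Q)\leq\theta n^q\tV_q(E,B^n)$, and Proposition~\ref{upper} gives
$$
\frac1q\log\tV_q(K,Q)\leq J+\frac1q\log(1+q\log R)+\frac1q\log(2^nn^q\theta).
$$
Subtracting the second estimate from the first proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
Take a minimizing sequence $C_j$ for $\EE$ among the $G$-invariant convex
bodies, each scaled so that its John ellipsoid has shortest half axis $1$. The
lower bound in Proposition~\ref{coercive} tends to infinity with $R$. Therefore
$B^n\subset C_j\subset nR_0B^n$ for some $R_0$ independent of $j$, and a
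subsequence converges to a $G$-invariant convex body $K\supset B^n$. The
support and radial functions converge uniformly along this subsequence, so $K$
is a minimizer. Dilate it so that $\tV_q(K,Q)=1$.

Let $\varphi$ be continuous and $G$-invariant. The bodies $K_t$ of
Lemma~\ref{variation} are $G$-invariant, and $h_{K_t}\leq h_Ke^{t\varphi}$.
Thus, for all $t\in\R$,
$$
0\leq\EE(K_t)-\EE(K)
\leq t\int_{S^{n-1}}\varphi\,d\mu-\frac1q\log\tV_q(K_t,Q).
$$
The right-hand side vanishes at $t=0$, so its derivative vanishes there too.
By Lemma~\ref{variation},
$$
\int_{S^{n-1}}\varphi\,d\mu=\int_{S^{n-1}}\varphi\,d\tC_q(K,Q;\cdot).
$$
Both measures are $G$-invariant, so neither integral changes when an arbitrary
continuous $\varphi$ is replaced by its invariant average
$u\mapsto\int_G\varphi(gu)\,dg$. Hence the identity holds for all continuous
$\varphi$, and $\mu=\tC_q(K,Q;\cdot)$.
\end{proof}

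\begin{proof}[Proofs of Theorems~\ref{small-q} and \ref{all-q}]
Normalize $\mu$ to have mass one. If no great subsphere carries all of $\mu$,
then $\mu(L\cap S^{n-1})<1$ for every proper $L$. For $q\leq1$, this already
gives \eqref{mass-min}. For $q>1$, it does so together with \eqref{mass}. Thus
Theorem~\ref{existence} provides a solution. The necessity in
Theorem~\ref{small-q} is \eqref{spread}.
\end{proof}

\section{Proof of Theorem~\ref{middle-q}}

Let $q>0$ and $K,Q\in\mathcal{K}^n_o$, and let $L$ be a proper subspace of
dimension $k$. For $y\in L$, put
$$
M_y=K\cap(y+L^\bot),\qquad F(y)=\int_{M_y}\|x\|_Q^{q-n}\,d\HH^{n-k}(x).
$$
Note that $F(y)<\infty$ for $y\neq o$.

\begin{lemma}
\label{slicing}
Let $p\geq0$. Suppose that each $z\in\partial(K|L)$ satisfies
$F(tz)\geq t^pF(z)$ for $0<t<1$, with strict inequality for all sufficiently
small $t$. Then
$$
\tC_q(K,Q;L\cap S^{n-1})<\frac{k+p}{q}\,\tV_q(K,Q).
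$$
\end{lemma}

\begin{proof}
Write the non-zero points of $K|L$ as $y=tz$, where $z\in\partial(K|L)$ and
$0<t\leq1$. By polar coordinates in $L$, we have $dy=t^{k-1}\,dt\,d\omega(z)$
for a non-zero finite measure $\omega$ on $\partial(K|L)$. By \eqref{normal},
the set $\Xi(L\cap S^{n-1})$ meets $tz+L^\bot$ in $tM_z$, and the integral of
$\|x\|_Q^{q-n}$ over $tM_z$ is $t^{q-k}F(z)$. Hence \eqref{cone} and Fubini's
theorem give
$$
\tC_q(K,Q;L\cap S^{n-1})
=\frac qn\int\!\!\int_0^1t^{q-1}F(z)\,dt\,d\omega(z)=\frac1n\int F\,d\omega,
$$
while
\[
\tV_q(K,Q)=\frac qn\int\!\!\int_0^1t^{k-1}F(tz)\,dt\,d\omega(z)
>\frac{q}{k+p}\cdot\frac1n\int F\,d\omega.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{middle-q}]
In view of Theorem~\ref{all-q} and \eqref{spread}, only the necessity of
\eqref{mass} remains. Let $K$, $Q$ and $L$ be $G$-invariant. We check the
hypothesis of Lemma~\ref{slicing} with $p=0$. Since $q<n$, we have
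$\|x\|_Q^{q-n}=(n-q)\int_{\|x\|_Q}^\infty s^{q-n-1}\,ds$, and so
$$
F(y)=(n-q)\int_0^\infty f_s(y)\,s^{q-n-1}\,ds,\qquad
f_s(y)=\HH^{n-k}(M_y\cap sQ).
$$
Let $z\in\partial(K|L)$. The set $\{y\in L:\,f_s(y)\geq f_s(z)\}$ is
$G$-invariant. It is convex by Brunn's theorem for $K\cap sQ$ (and it is all of
$L$ if $f_s(z)=0$). It contains $z$, and hence also $o$ by \eqref{origin}.
Therefore $f_s(tz)\geq f_s(z)$ for all $s>0$ and $0<t<1$, which gives
$F(tz)\geq F(z)$.

For strictness, choose $s_0>0$ with $2s_0Q\subset\inte K$, and let
$s\in[s_0,2s_0]$. Then $f_s(z)=0$ because $M_z\subset\partial K$, whereas
$f_s(tz)>0$ as soon as $tz\in\inte(s_0Q)$. Thus $F(tz)>F(z)$ for small $t$.
\end{proof}

\section{Proof of Theorem~\ref{large-q}}

We use Knothe's map \cite{Kno57} (see also \cite[Chapter~1]{AGM15}). If
$M,M'\subset\R^d$ are convex bodies of equal volume, then there is a volume
preserving bijection $T:\inte M\to\inte M'$ whose $i$th coordinate $T_i$
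depends only on $x_1,\ldots,x_i$ and is continuously differentiable in $x_i$,
with $\partial_iT_i>0$ and $\prod_i\partial_iT_i=1$.

For $0\leq\lambda\leq1$, the map $\lambda\,{\rm Id}+(1-\lambda)T$ has the same
triangular form. By the inequality of arithmetic and geometric means,
$\prod_i(\lambda+(1-\lambda)\partial_iT_i)\geq1$. Substituting one variable at
a time, we obtain
\begin{equation}
\label{Knothe}
\int_{\lambda M+(1-\lambda)M'}f(x)\,dx
\geq\int_Mf\big(\lambda x+(1-\lambda)Tx\big)\,dx
\end{equation}
for every continuous $f\geq0$. After translations, this also applies when $M$
and $M'$ lie in parallel $d$-dimensional affine subspaces of $\R^n$.

The pairing of $\lambda$ with $1-\lambda$ below is taken from Henk-Pollehn
\cite{HeP18}, who proved \eqref{pair} for real $x,y$ and $f=|\cdot|^p$.

\begin{proof}[Proof of Theorem~\ref{large-q}]
We check the hypothesis of Lemma~\ref{slicing} with $p=q-n\geq1$. The function
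$f=\|\cdot\|_Q^p$ is even and convex. Let $0<t<1$ and $\lambda=\frac{1+t}2$.
Given $x,y\in\R^n$, put $a=\lambda x+(1-\lambda)y$ and
$b=(1-\lambda)x+\lambda y$. Then $tx=\lambda a+(1-\lambda)(-b)$ and
$ty=\lambda b+(1-\lambda)(-a)$, so
\begin{equation}
\label{pair}
f(a)+f(b)\geq f(tx)+f(ty)=t^p\big(f(x)+f(y)\big).
\end{equation}

Let $z\in\partial(K|L)$ and $M=M_z$. In proving $F(tz)\geq t^pF(z)$, we may
assume $\dim M=n-k$, since otherwise $F(z)=0$. As $K=-K$, the function $F$ is
even, and
$$
\lambda M+(1-\lambda)(-M)\subset M_{tz},\qquad
(1-\lambda)M+\lambda(-M)\subset M_{-tz}.
$$
Let $T$ be the Knothe map from $M$ to $-M$. Adding \eqref{Knothe} for
$\lambda$ and for $1-\lambda$, and using \eqref{pair} with $y=Tx$, we get
$$
2F(tz)=F(tz)+F(-tz)
\geq t^p\int_M\big(f(x)+f(Tx)\big)\,d\HH^{n-k}(x)=2t^pF(z).
$$
Finally, $F$ is bounded below by a positive constant near $o$, because
$o\in\inte K$. Since $t^pF(z)\to0$ as $t\to0$, the inequality is strict for
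small $t$, for every $z\in\partial(K|L)$.
\end{proof}

\end{document}
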